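# The LMO Functor and Universal Vassiliev Invariants over Closed Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen, Mattes and Reshetikhin extended the Kontsevich integral to a universal Vassiliev invariant of links in a thickened surface with non-empty boundary. They expected such an invariant to exist over closed surfaces as well.

We prove that it exists over no closed oriented surface of genus at least 2. On each such surface, some rational weight system is not the symbol of any finite type invariant of knots. The obstruction is detected by the LMO functor with coefficients in the Lie superalgebra $D(2,1;\alpha)$.

## 1 Introduction

The fundamental theorem of finite type invariants says that every rational weight system on chord diagrams is the symbol of a Vassiliev invariant of knots in $S^3$. It is proved by constructing a universal invariant, the Kontsevich integral ([Ko], [BN], [LM]).

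For a thickened surface $\Sigma\times I$, one uses chord diagrams together with a homotopy class of maps to $\Sigma$. Andersen, Mattes and Reshetikhin [AMR] constructed a universal invariant when $\partial\Sigma\ne\emptyset$, and used it to quantize the Poisson algebra of chord diagrams. They expected one for every compact oriented surface ([AMR], Section 3.3). Lieberum [Li] treated further 3-manifolds. For braids on closed surfaces a universal invariant exists [GP], although it cannot be multiplicative [BF]. For links over closed surfaces, a construction by configuration space integrals was announced in the preprint [AM].

Other extensions of the Kontsevich integral to closed surfaces are known. Humbert [Hu] obtained one for the torus from the elliptic associators of Enriquez [En]. Katz [Ka] obtained another from the LMO functor of [CHM], and proposed using it in higher genus, where associators are now available ([Go], [CIW], [Ta]). The target spaces of these invariants have a defining relation which mixes different Vassiliev degrees. Their existence therefore does not decide the fundamental theorem.

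We show that **the fundamental theorem is false over every closed oriented surface of genus $g\ge2$** (Theorem 2.1). No multiplicativity or other extra property is required of the invariants. The result is incompatible with the announcement of [AM] if universality is understood as in [AMR]; we do not examine the argument of that preprint. Our proof gives no explicit degree for the failure, and it does not cover the torus.

The idea is as follows. Filling a puncture imposes a moment map relation on chord diagrams. If the fundamental theorem held, every syzygy of this relation would extend to a syzygy of the quantum moment map. For $D(2,1;\alpha)$ there is a syzygy which does not extend. Vogel's zero divisor [Vo] lets us show that this syzygy already holds among diagrams.

In Section 2 we state the main theorem and define syzygies.

In Section 3 we prove that a large class of syzygies for $D(2,1;\alpha)$ comes from Jacobi diagrams.

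In Section 4 we construct a Koszul cycle of the moment map which cannot be quantized to second order.

In Section 5 we relate these cycles to knots through the LMO functor, and prove the theorem.

## 2 Knots and Chord Diagrams over a Surface

Throughout, $\Sigma$ is a closed oriented surface of genus $g\ge2$, and $\pi=\pi_1\Sigma$. The surface $\Sigma^\circ$ is $\Sigma$ with an open disk removed.

### 2.1 The Main Theorem

A **$\Gamma$-labeling** of a graph is a homotopy class of maps to $K(\Gamma,1)$. Equivalently, it assigns elements of the group $\Gamma$ to the oriented edges, up to gauge transformations at the vertices. Let $\mathcal A_n(\Gamma)$ be the rational span of $\Gamma$-labeled diagrams with $n$ chords on one oriented circle, modulo 4T. Labeled Jacobi diagrams on the circle define elements of $\mathcal A(\Gamma)=\bigoplus_n\mathcal A_n(\Gamma)$ through STU ([BN], [Li]).

Let $M$ be $\Sigma\times I$ or $\Sigma^\circ\times I$, embedded in $S^3$ in the standard way. We consider oriented framed knots in $M$ whose framing number in $S^3$ is even. Crossing changes preserve this condition. Let $\mathcal F_n(M)$ be the rational span of the resolutions of singular knots with $n$ double points. Realizing a diagram by a singular knot gives the usual surjection
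$$\psi_n:\mathcal A_n(\pi_1M)\longrightarrow\mathcal F_n(M)/\mathcal F_{n+1}(M).$$
Every weight system of degree $n$ is a symbol if and only if $\psi_n$ is injective. A universal Vassiliev invariant provides a left inverse of every $\psi_n$.

**Theorem 2.1.** *For $M=\Sigma\times I$, the map $\psi_n$ is not injective for some $n$. The same holds for unframed knots, with diagrams taken modulo isolated null-homotopic chords. In particular, there is no universal Vassiliev invariant of framed or unframed links in $\Sigma\times I$.*

The unframed statement follows from the framed one. Let $\Theta$ add an isolated null-homotopic chord, and let $\delta$ be the sum over all deletions of one chord. Since $\delta\Theta-\Theta\delta=1$, every weight system is a sum of terms $W\circ\delta^j$ with $W\circ\Theta=0$. If $W$ is the symbol of an unframed invariant $v$, then $W\circ\delta^j$ is the symbol of $v\cdot(\mathrm{framing}/2)^j$.

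**Remark 2.1.** The unframed statement extends to every oriented 3-manifold $M\supset\Sigma\times I$ in which $\pi$ is a malnormal subgroup of $\pi_1M$. Indeed, the relations preserve the conjugacy class of the subgroup carried by a diagram, so $\mathcal A(\pi)$ is a direct summand of $\mathcal A(\pi_1M)$. This covers compact hyperbolic manifolds with non-empty geodesic boundary.

### 2.2 Filling the Puncture

Let $F=\pi_1\Sigma^\circ$, let $\zeta\in F$ be the boundary loop, and put $F'=F*\langle z\rangle$. Define $\phi_0,\phi_1:F'\to F$ to be the identity on $F$, with $\phi_0(z)=1$ and $\phi_1(z)=\zeta$.

**Lemma 2.2.** *The kernel of $\mathcal A(F)\to\mathcal A(\pi)$ is $(\phi_1-\phi_0)\mathcal A(F')$.*

*Proof.* Diagrams and 4T relations lift from $\pi$ to $F$, so the kernel is spanned by differences of two lifts of one diagram. The image of $(\phi_0,\phi_1):F'\to F\times_\pi F$ contains the diagonal and $(1,\zeta)$. This map is therefore onto, and any two lifts come from one $F'$-labeling. ∎

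**Definition 2.1.** A **syzygy** is a combination $D$ of $F'$-labeled diagrams with $\phi_0D=\phi_1D=0$.

## 3 Categories of Jacobi Diagrams and $D(2,1;\alpha)$

The aim of this section is Theorem 3.5, which produces syzygies from functions on a supergroup. Multilinear identities will be written with elements, and Koszul signs are suppressed.

### 3.1 The Supergroup

Let $\mathbb F$ be an algebraic closure of $\mathbb Q(\lambda_1,\lambda_2)$, and put $\lambda_3=-\lambda_1-\lambda_2$. Let
$$\mathfrak g=\mathfrak s_1\oplus\mathfrak s_2\oplus\mathfrak s_3\oplus(\mathbb F^2\otimes\mathbb F^2\otimes\mathbb F^2),\qquad\mathfrak s_i\cong\mathfrak{sl}_2,$$
be the generic member of the family $D(2,1;\alpha)$, with invariant form $\frac2{\lambda_i}\operatorname{tr}$ on $\mathfrak s_i$. Let $G$ be the supergroup scheme of its isometric automorphisms. Its Lie superalgebra is $\mathfrak g$ [Kac], and its even part $G_0$ is the image of $SL_2^3$.

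We use two facts about an algebraic supergroup $\Gamma$ with reductive even part ([Se], [MT]).

* Injective and projective modules coincide, and they are sums of finite-dimensional modules.
* Suppose an even point of a representation has a closed $\Gamma_0$-orbit, and let $H$ be its stabilizer. Then $H_0$ is reductive, and $\Gamma/H$ is an affine superscheme, embedded as a closed subscheme. Equivariant modules over $\mathcal O(\Gamma/H)$ are induced from $H$.

Call an invariant vector $\mathbb F\to E$ a **norm** if it factors through a projective module. Module maps preserve norms, and norms lift along surjections. Induction preserves injectives, so an $H$-norm in $E$ gives a $\Gamma$-norm in $\operatorname{Ind}_H^\Gamma E$.

**Lemma 3.1.** *Every $G$-norm in $\mathfrak g^{\otimes n}$ is a linear combination of values of Jacobi diagrams.*

*Proof.* We reduce to the general linear supergroup, as in [DLZ]. The group $\Gamma=GL(\mathfrak g)$ acts on the space $X$ of triples (bracket, form, copairing). The stabilizer of the given triple is $G$.

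The centralizer of $G_0$ in $\Gamma_0$ is the torus which rescales the four summands of $\mathfrak g$. It scales the form and the copairing inversely, so its orbit is closed. By Luna's criterion [Lu], the $\Gamma_0$-orbit is closed too. Hence $\mathcal O(X)\otimes\mathfrak g^{\otimes n}\to\operatorname{Ind}_G^\Gamma\mathfrak g^{\otimes n}$ is onto, and a norm lifts to a $\Gamma$-invariant. By Schur–Sergeev duality [Sg], this invariant is a sum of contractions. ∎

### 3.2 Vogel's Algebra and the Category $\mathcal D$

Vogel's algebra acts on connected Jacobi diagrams by insertion at any trivalent vertex [Vo]. Independence of the vertex is an identity along one edge, so the action is also defined on labeled diagrams. Let $\Lambda_0$ be the subalgebra generated by the triangle $t$ and the ladder elements $x_n$. Evaluation on $\mathfrak g$ gives a character $\chi:\Lambda_0\to\mathbb F$. We quote two results.

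* **(V1)** The kernel of $\chi$ is $t\Lambda_0$, and $\chi(x_3)\ne0$. Indeed, [Kn] gives a spanning set of $\Lambda_0$ whose members without a factor $t$ have linearly independent images.
* **(V2)** There is $\rho\in\Lambda_0$ with $t\rho=0$ and $\chi(\rho)\ne0$ ([Vo], Section 8 and Proposition 8.5). Patureau-Mirand [PM] has applied this element to labeled diagrams before.

Let $\mathcal M(\Gamma)$ be the rational span of closed connected trivalent $\Gamma$-labeled diagrams modulo AS and IHX.

**Definition 3.1.** $\mathcal D(\Gamma)$ is the $\mathbb F$-linear tensor category of $\Gamma$-labeled Jacobi diagrams with legs, modulo AS, IHX and the rule that inserting $x\in\Lambda_0$ is multiplication by $\chi(x)$. Gauge transformations are not allowed at the legs. We adjoin direct sums and summands.

The generating object $L$ is a metric Lie algebra, on which $\Gamma$ acts by isometric automorphisms. Triangles vanish, and so do bubbles attached to a further vertex. The relations preserve the number of components, so the closed connected trivalent diagrams span a copy of $\mathcal M(\Gamma)\otimes_{\Lambda_0}\mathbb F$. Evaluating a diagram $D$ on $\mathfrak g$ gives an equivariant tensor-valued function $w(D)$ on $\operatorname{Hom}(\Gamma,G)$.

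Write $a_p=\operatorname{ad}p$, and denote the copairing by $\sum\ell_\alpha\otimes\ell^\alpha$. We identify $p\otimes q$ with the operator $y\mapsto\langle q,y\rangle p$. Its symmetric and skew parts are $p\cdot q$ and $p\wedge q$. Put
$$\Psi(p\otimes q)=\sum[\ell_\alpha,p]\otimes[\ell^\alpha,q]=-a_pa_q .$$

### 3.3 The Ladder Relation

Relations of the following kind go back to Vogel and Kneissler ([Vo], [Kn]). Since $t=0$ here, there is a short direct proof.

**Lemma 3.2.** *On $S^2L$ we have $\Psi^2(\Psi-\lambda_1)(\Psi-\lambda_2)(\Psi-\lambda_3)=0$.*

*Proof.* For $k\ge1$, the ladder of length $k$ is the tensor $\sum v\otimes v'\in S^2L\otimes S^2L$ of the operator $\Psi^k|_{S^2L}$. Put
$$E_k(p,q;r,s)=\sum\langle p,vq\rangle\langle r,v's\rangle,\qquad\mathcal E_k(A)=\sum vAv'.$$
The operator $\mathcal E_k$ is self-adjoint. With a suitable choice of signs for the $x_k$, their definition reads $\mathcal E_k(a_p)=x_ka_p$, and $x_1=x_2=0$. By IHX, $\mathcal E_1$ is $-\frac12\Psi$ on $S^2L$ and $\frac32\Psi$ on $\Lambda^2L$.

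For a symmetric operator $v$ and a vector $y$, put $U(p,q,s)=\langle[a_{[y,s]},v]p,q\rangle$. The Jacobi identity gives
$$\langle vq,a_p^2y\rangle=\langle vp,[[p,q],y]\rangle-U(p,q,p)+\tfrac12U(p,p,q).\tag{3.1}$$
Substitute $y=Av'r$, where $A=1$ or $A=a_p$, and sum over the ladder. By invariance, the commutator in $U$ can be moved from $v$ to $v'$. The term $\Psi(A)v'$ contains a bubble or a triangle, so we are left with
$$U(p,q,s)=-\sum\langle p,vq\rangle\langle s,\Psi(Av')r\rangle .$$

*The case $A=1$.* For $r=q$, equation (3.1) becomes
$$\langle q,\mathcal E_k(a_p^2)q\rangle=x_k\langle q,a_p^2q\rangle+E_{k+1}(p,q;p,q)-\tfrac12E_{k+1}(p,p;q,q).$$
Polarizing, we get
$$\mathcal E_k(a_pa_q)=x_ka_pa_q+(\mathcal E_{k+1}-\tfrac12\Psi^{k+1})(p\cdot q).\tag{3.2}$$
Thus on $S^2L$ every $\mathcal E_k$ is a polynomial in $\Psi$ without constant term. In particular,
$$\mathcal E_2=\Psi^2,\quad\mathcal E_3=-\tfrac12\Psi^3,\quad\mathcal E_4=\Psi^4+x_3\Psi,\quad\mathcal E_5=-\tfrac12\Psi^5-x_3\Psi^2+x_4\Psi.\tag{3.3}$$

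*The case $A=a_p$.* Separating symmetric and skew parts gives $\Psi(a_pv')=\frac12[a_p,\Psi v']+\frac12a_{(\Psi v')p}$. Write $E=E_{k+1}$. By (3.2) and invariance under $a_p$, the three terms on the right of (3.1) are
$$x_k\langle q,a_p^3r\rangle-\tfrac12E(p,p;q,[p,r]),\qquad-E(p,q;p,[p,r]),\qquad-\tfrac14E(p,p;p,[r,q]).$$
Invariance under $a_r$ gives $2E(p,q;p,[p,r])+E(p,p;q,[p,r])=E(p,p;p,[r,q])$. Therefore
$$\mathcal E_k(a_p^3)=x_ka_p^3-\tfrac34\operatorname{ad}\big(\Psi^{k+1}(p\otimes p)p\big).$$
The skew part $B$ of $a_pa_qa_r$ differs from the symmetrized product by an inner derivation. Hence
$$\mathcal E_k(B)=x_kB-\tfrac14\operatorname{ad}\big((\Psi^{k+1}+2\mathcal E_{k+1})(p\cdot q)\,r\big).\tag{3.4}$$

*Conclusion.* Let $l\ge3$. Skew-symmetrizing (3.2) in another pair of legs gives
$$\mathcal E_l(p\wedge q)=x_{l-1}a_{[p,q]}-\sum\big(v\,a_{[p,v'q]}\big)^{\rm skew},$$
where the ladder has length $l-1$. Removing its first rung expresses $v$ as a sum of products of two inner derivations, so (3.4) applies. Since $\Psi^{k+1}+2\mathcal E_{k+1}$ is a polynomial in $\Psi$, the last term of (3.4) becomes a combination of terms $x_na_{[p,q]}$. Thus on $\Lambda^2L$,
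$$\mathcal E_k\mathcal E_l\in x_k\mathcal E_l+\mathbb F\mathcal E_1 .$$

Taking adjoints, we find $c\in\mathbb F$ such that $x_3\mathcal E_5-x_5\mathcal E_3-c\,\mathcal E_1$ vanishes on $\Lambda^2L$. The tensor $x_3E_5-x_5E_3-cE_1$ is therefore totally symmetric. So on $S^2L$ the same operator equals $x_3\Psi^5-x_5\Psi^3-c\Psi$. By (3.3),
$$\Psi\,\big(x_3\Psi^4-x_5\Psi^2+\tfrac23x_3^2\Psi-c'\big)=0\quad\text{on }S^2L,$$
for some $c'\in\mathbb F$. The square of a root vector of $\mathfrak s_i$ is an eigenvector of $\Psi$ with eigenvalue $\lambda_i$. So $\lambda_1,\lambda_2,\lambda_3$ are roots of the quartic. Its roots sum to zero, so the fourth root is $0$. ∎

From now on $\lambda=\lambda_1$ and $P(X)=X^2(X-\lambda_2)(X-\lambda_3)$.

### 3.4 Extremal Hairs

A **polynomial in a hair $e$** is a diagram with some symmetrized inputs named $e$. It may have other legs and labels. Let $\mathcal I$ be the ideal generated by the relation $\Psi(e\otimes e)=\lambda\,e\otimes e$, that is,
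$$[e,[e,y]]=-\lambda\langle e,y\rangle e.\tag{3.5}$$
This says that $e$ is an extremal element [CSUW]. Expanding $a_e^2[y,y']$ gives Premet's identity
$$[[e,y],[e,y']]\equiv-\tfrac\lambda2\big(\langle e,[y,y']\rangle e+\langle e,y'\rangle[e,y]-\langle e,y\rangle[e,y']\big)\pmod{\mathcal I}.\tag{3.6}$$
The following analogue of the Jones–Wenzl projectors converts identities modulo $\mathcal I$ into exact identities.

**Lemma 3.3.** *For $N\ge2$ there is a combination $J_N\in\operatorname{End}(S^NL)$ of connected unlabeled diagrams with the following properties. Composition with $J_N$ kills the polynomials of degree $N$ in $\mathcal I$, and $J_N(e^{\otimes N})\equiv e^{\otimes N}$ modulo $\mathcal I$.*

*Proof.* Take $J_2=P(\Psi)/P(\lambda)$. Suppose $J_N$ is given, and let $X=\sum_{i\le N}\Psi_{i,N+1}$. This operator acts on $L$-valued polynomials of degree $N$ and preserves $\mathcal I$. For a scalar polynomial $u$ and an $L$-valued polynomial $s$,
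$$X(us)=u\,Xs-[[e,\nabla u],s].\tag{3.7}$$
Work modulo $\mathcal I$. Since $\mathcal I$ is invariant, $[e,\nabla q]\equiv0$ for every $q\in\mathcal I$. Let $\mathcal K_2$ be the span of the polynomials $ue$. Let $\mathcal K_1$ be spanned by $\mathcal K_2$ and the polynomials $[e,s]$ with $\langle e,s\rangle\in\mathcal I$.

(i) Let $q\in\mathcal I$ be quadratic. Then $[[e,\nabla u],\nabla q]\equiv[e,[\nabla u,\nabla q]]$, which lies in $\mathcal K_1$. So $X(u\nabla q)\equiv u\nabla(\Psi q)$ modulo $\mathcal K_1$. By Lemma 3.2, $P(\Psi)q=0$.

(ii) For a constant $y$, the diagram $X[e,y]$ is a triangle, and vanishes. Equations (3.6) and (3.7) then give
$$X[e,s]\equiv\tfrac\lambda2\big([e,\nabla\langle e,s\rangle]-N[e,s]\big)\pmod{\mathcal K_2}.$$
So $X$ preserves $\mathcal K_1$ modulo $\mathcal K_2$, and acts there by $-N\lambda/2$.

(iii) We have $u\,Xe\equiv0$, because $Xe$ is a bubble, and $e\otimes e\equiv\lambda^{-1}\Psi(e\otimes e)$ attaches it to a vertex. By (3.5) and (3.7), $X$ acts on $\mathcal K_2$ by $-(N-1)\lambda$.

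Put $P_N(X)=P(X)(X+N\lambda/2)(X+(N-1)\lambda)$. The gradient of an element of $\mathcal I$ is congruent to a sum of terms $u\nabla q$. By (i)–(iii), $P_N(X)$ sends it into $\mathcal I$. Also $P_N(N\lambda)\ne0$. Hence
$$J_{N+1}=P_N(N\lambda)^{-1}\operatorname{Sym}\circ P_N(X)\circ(J_N\otimes1)$$
has both properties.

Finally, $J_N=\lambda^{1-N}\Psi_{12}\Psi_{23}\cdots\Psi_{N-1,N}J_N$, and the right side consists of connected diagrams. ∎

### 3.5 Splitting off a Copy of $\mathfrak g$

Adjoin to $\mathcal D(F)$ two extremal hairs $e,f$, four free even hairs $y_1,\dots,y_4$, and one free odd hair $\xi$. The inputs named $\xi$ are antisymmetrized. On $\mathfrak g$, the hairs are coordinates on $\mathcal Y=\mathfrak g^6\oplus\Pi\mathfrak g$, where $\Pi$ reverses parity. Fix a point $o\in\mathcal Y$ at which:

* $e,f$ are standard generators of $\mathfrak s_1$;
* $y_1,y_2$ are anticommuting matrices of square $1$ in $\mathfrak s_2$, and $y_3,y_4$ are such matrices in $\mathfrak s_3$;
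* $\xi$ is a non-zero odd vector.

Let $R_0$ be the even part of the algebra generated by connected unlabeled diagrams which have an $e$-hair and no legs other than hairs. Extend scalars from $R_0$ to the henselization of its local ring at $o$. Scalars which are non-zero at $o$ now have inverses and square roots. By faithful flatness, **a morphism which becomes zero is killed by some $q\in R_0$ with $q(o)\ne0$**.

**Proposition 3.4.** *In this category, $L$ is an orthogonal sum of ideals $L'\oplus L''$, with $L'\cong\mathfrak g\otimes\mathbf 1$ as a metric Lie algebra. The projector $\varpi$ onto $L'$ is a combination of connected unlabeled diagrams with an $e$-hair, divided by powers of $\langle e,f\rangle$.*

*Proof.* We use the grading by a highest root, as is done for simple Lie algebras in [LaM].

**Step 1: the grading.** Rescale $f$ so that $\langle e,f\rangle=2/\lambda$. By (3.5), the elements $e$, $h=[e,f]$, $f$ span a copy $\mathfrak s_1$ of $\mathfrak{sl}_2$. Moreover $a_e^3=0$, and the image of $a_e^2$ is spanned by $e$. Hence
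$$L=\mathfrak s_1\oplus(\mathbb F^2\otimes V)\oplus Z,$$
where $Z$ is the centralizer of $\mathfrak s_1$. We identify $V$ with the eigenspace $h=1$. It has a symplectic form, for which $Z$ acts by skew operators. The identity $\operatorname{tr}a_h^2=0$ gives $\dim V=-4$.

For an operator $A$ on $V$, put $\Omega(A)=\sum z_iAz^i$, where $\sum z_i\otimes z^i$ is the copairing of $Z$. Define $m(A)\in Z$ by $\langle m(A),z\rangle=\operatorname{tr}_V(Az)$.

For a skew operator $B$ on $L$, IHX says that $\sum a_{\ell_\alpha}Ba_{\ell^\alpha}=\frac12\sum\operatorname{tr}(Ba_{\ell_\alpha})a_{\ell^\alpha}$. Apply this on $\mathbb F^2\otimes V$, first to $1\otimes A$ and then to $h\otimes A$. We get
$$\Omega(A)=m(A)-\tfrac{3\lambda}4A\quad(A\text{ skew}),\qquad\Omega(A)=\tfrac\lambda4(A+\operatorname{tr}A)\quad(A\text{ self-adjoint}).\tag{3.8}$$
In particular $\Omega(1)=-3\lambda/4$.

**Step 2: the ideals of $Z$.** Put $\kappa(z)=-m(z|_V)$. This operator is self-adjoint and commutes with $\operatorname{ad}Z$. We claim that $P(\kappa)=0$.

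Let $A$ lie in the image of $\Psi-\lambda$ on $S^2L$. For $u\in V$, it is orthogonal to the $\lambda$-eigenvector obtained by acting twice with $u$ on $f\otimes f$. Thus
$$\langle Af,[u,[u,f]]\rangle+\langle A[u,f],[u,f]\rangle=0.$$
Replace $u\otimes u$ by $a_ea_z\in S^2V$, where $z\in Z$. Then $[u,[u,f]]$ becomes $-\kappa z$, and $[u,f]\otimes[u,f]$ becomes $-a_fa_z=\Psi(f\otimes z)$. Hence
$$\langle(\Psi A)f,z\rangle=\langle Af,\kappa z\rangle.$$
So taking the $Z$-component of $Af$ intertwines $\Psi$ and $\kappa$. This map is onto, since $A=(\Psi-\lambda)(e\cdot z)$ gives $Af=-z$. The claim now follows from Lemma 3.2.

We obtain orthogonal ideals $Z=Z_0\oplus Z_2\oplus Z_3$, with $\kappa^2=0$ on $Z_0$ and $\kappa=\lambda_j$ on $Z_j$ for $j=2,3$. For $b\in Z_j$, the bubble $\operatorname{tr}_L(a_ba_z)$ is attached to a vertex, and vanishes. It follows that the Casimir operator of $Z$ acts on $Z_j$ by $2\lambda_j$.

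Let $c_j$ be the Casimir operator of $Z_j$ on $V$. It commutes with $Z$, so $\Omega(c_j)=-\frac{3\lambda}4c_j$. By (3.8), $c_j=-\frac14\operatorname{tr}c_j$. This scalar equals $3\lambda_j/4$ at $o$, so it is invertible.

**Step 3: a self-adjoint operator $A$ on $V$ which commutes with $Z_2$ or with $Z_3$ equals $-\frac14\operatorname{tr}A$.** Suppose $A$ commutes with $Z_3$, and let $b\in Z_3$. Then $Ab$ is skew, and $\Omega(Ab)=\Omega(A)b-\lambda_3Ab$. By (3.8),
$$m(Ab)|_V=(\lambda-\lambda_3)Ab+\tfrac\lambda4\operatorname{tr}(A)\,b.\tag{3.9}$$
The map $b\mapsto m(Ab)$ commutes with $Z_3$, so it takes values in $Z_3$. Applying $m$ to (3.9) gives $m(Ab)=\frac{\lambda_3}4\operatorname{tr}(A)b$. Substituting back, we get $(A+\frac14\operatorname{tr}A)b=0$. Since $c_3$ is invertible, the assertion follows. The case of $Z_2$ is the same.

**Step 4: a basis.** For $z\in Z_0$ and $b\in Z_2$, the operator $zb$ is self-adjoint, is traceless, and commutes with $Z_3$. So it vanishes, and $Z_0$ acts trivially on $V$. Thus $L''=Z_0$ is an ideal of $L$.

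For $b,b'\in Z_2$, Step 3 gives $bb'+b'b=\frac{\lambda_2}2\langle b,b'\rangle$ on $V$. The action of $Z_2$ on $V$ is faithful, because $\kappa$ is invertible on $Z_2$. Project $y_1,y_2$ to $Z_2$, orthogonalize and rescale. We obtain anticommuting elements $i,j$ of square $1$. An element of $Z_2$ orthogonal to $i$, $j$ and $ij=\frac12[i,j]$ both commutes and anticommutes with $ij$, so it is zero. Hence $Z_2\cong\mathfrak s_2$, and likewise $Z_3\cong\mathfrak s_3$.

These two ideals generate commuting matrix algebras, so $V=\mathbb F^2\otimes\mathbb F^2\otimes V'$. By Step 3, self-adjoint operators on $V'$ are scalars. For a skew operator $B$ on $V'$, Step 3 applied to $iB$ gives $B=0$. So all operators on $V'$ are scalars.

Some component of $\xi$ in $V'$ has non-zero square length at $o$. The orthogonal projector onto it is a non-zero scalar idempotent which fixes that component, so it is the identity. Thus $V'$ is free on one odd generator.

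The complement $L'$ of $L''$ now has the same even subalgebra, odd module and invariant form as $\mathfrak g$. These data determine the bracket. Finally, $\varpi$ is the sum of a polynomial in the Casimir operator of $\mathfrak s_1$ and a polynomial in $\kappa$, both without constant term. So it has the stated form. ∎

### 3.6 Realizing Syzygies

Let $I\subset\mathcal O(\operatorname{Hom}(F',G))$ be the ideal of functions which vanish on both subschemes $z=1$ and $z=\zeta$.

**Theorem 3.5.** *Every norm in $I$ is an $\mathbb F$-linear combination of functions $w(D)$, where $D\in\mathcal M(F')$ is a syzygy.*

*Proof.* Write the norm as a composite $\mathbb F\xrightarrow{s}E\xrightarrow{\varphi}I$, with $E$ finite-dimensional and projective. Since $\mathfrak g$ is faithful and self-dual, $E$ is a summand of a sum $\mathfrak g^\bullet$ of tensor powers. Extend $\varphi$ by zero on a complement.

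The matrix coefficients of $\mathfrak g$ generate $\mathcal O(G)$. By projectivity of $E$ and Lemma 3.1, we have $\varphi=w(D_0)$ for a labeled morphism $D_0:L^\bullet\to\mathbf 1$. In particular $w(\phi_jD_0)=0$ for $j=0,1$.

Pass to the category of Section 3.5. For $u\in F$, the idempotent $u\varpi u^{-1}$ commutes with $\operatorname{ad}L$. So it acts on $L'\cong\mathfrak g$ by the idempotent scalar
$$\varepsilon_u=\langle u\varpi u^{-1}e,f\rangle/\langle e,f\rangle.$$
Let $\varepsilon$ be the product of the $\varepsilon_u$ over a basis of $F$ and its inverses. On the summand where $\varepsilon=1$, the group $F$ preserves $L'$, and so defines a point of $\operatorname{Hom}(F,G)$ over the ring of scalars.

Let $D_0^\flat$ be $D_0$ with $\varpi$ inserted in every component. Then $\varepsilon\,\phi_jD_0^\flat$ is the value of $w(\phi_jD_0)$ at this point, which is zero. So for some $q\in R_0$ with $q(o)\ne0$, chosen also to clear denominators, the polynomial
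$$D_1=q\,\varepsilon\,D_0^\flat$$
satisfies $\phi_jD_1=0$ modulo the extremal relations. Every component of $D_1$ has an $e$-hair. After multiplying by $\langle e,f\rangle^2$, we may assume that every term has degree at least 2 in $e$ and in $f$.

Apply the morphisms $J_N$ to the $e$-hairs and to the $f$-hairs, and regard all hairs as legs. This gives $D_2$, with $\phi_jD_2=0$ in $\mathcal D(F)$. By Lemma 3.3, $D_2$ is a combination of connected diagrams.

We now close the legs. Restriction to the orbit of $o$ is a module map $\mathcal O(\mathcal Y)\to\mathcal O(G)$. On this orbit $\varpi=1$ and $\varepsilon=1$, and the $J_N$ have no effect. So $w(D_2)$ restricts to a non-zero multiple of $1\otimes\varphi$. Since $E$ is injective, $s$ extends from the constants to a map $\mathcal O(G)\to E$. In bounded degree, the composite
$$\mathcal O(\mathcal Y)\to\mathcal O(G)\to E\subset\mathfrak g^\bullet$$
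is the value of a combination $C$ of diagrams, by Lemma 3.1. We replace closed components of $C$ by their values. Joining $C$ to $D_2$ gives a syzygy in $\mathcal M(F')\otimes_{\Lambda_0}\mathbb F$, whose value is a non-zero multiple of the given norm.

By (V1), the field $\mathbb F$ is flat over $\Lambda_0/t\Lambda_0$. So this syzygy is an $\mathbb F$-combination of syzygies in $\mathcal M(F')/t\mathcal M(F')$. By (V2), multiplication by $\rho$ is a natural map $\mathcal M/t\mathcal M\to\mathcal M$, and it multiplies values by $\chi(\rho)\ne0$. Applying it gives the required syzygies. ∎

## 4 Koszul Cycles of the Moment Map

In this section we find a cycle which cannot be quantized, first for $\mathfrak{osp}(1|2)$ and then for $\mathfrak g$.

### 4.1 Liftable Classes

Let $\mathfrak k$ be a perfect Lie superalgebra and $X$ a finite-dimensional module. Let $\mathcal W$ be the Weyl algebra over $\mathbb F[\hbar]$, generated by the functions on $X$ and the operators $\hbar\partial$. Then $\mathcal O=\mathcal W/\hbar\mathcal W$ is the ring of functions on $T^*X$. For $k\in\mathfrak k$, let $\hat\mu_k\in\mathcal W$ be $\hbar$ times the vector field of $k$, and let $\mu_k\in\mathcal O$ be its image.

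Left multiplication by the $\hat\mu_k$ defines a Chevalley–Eilenberg complex $\Lambda^\bullet\mathfrak k\otimes\mathcal W$. Its reduction modulo $\hbar$ is the Koszul complex $\Lambda^\bullet\mathfrak k\otimes\mathcal O$. Denote the first homology of the Koszul complex by $H_1(\mathfrak k,X)$.

**Definition 4.1.** A class in $H_1(\mathfrak k,X)$ is **liftable** if it comes from a cycle of $\Lambda^\bullet\mathfrak k\otimes\mathcal W/\hbar^3$.

Give the linear generators degree 1 and $\hbar$ degree 2. The liftable classes form a graded subspace. In the completed complex, a class is liftable exactly when all its homogeneous components are. Right multiplication gives the same notion, through the anti-automorphism which fixes the generators and sends $\hbar$ to $-\hbar$.

In the Weyl ordering, left multiplication by $\hat\mu_k$ is
$$\mu_k+\tfrac\hbar2k+\hbar^2\mu_k^*,\tag{4.1}$$
where $k$ acts on $\mathcal O$ in the natural way, and $\mu_k^*$ is a second order operator depending equivariantly on $k$. So if the cycle $\sum k_i\otimes u_i$ is liftable, then
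$$\sum\mu^*_{k_i}u_i\in(\mu)+\mathfrak k\mathcal O.\tag{4.2}$$

### 4.2 The Case of $\mathfrak{osp}(1|2)$

Let $\mathfrak h=\mathfrak{osp}(1|2)$, with basis $e,h,f,Q_\pm$, normalized by $[Q_+,Q_+]=2e$ and $[f,Q_+]=Q_-$. Finite-dimensional $\mathfrak h$-modules are semisimple. The simple module $V_j$ has weights $-j,\dots,j$, each occurring once. We take the vector of weight zero to be even.

**Proposition 4.1.** *Let $N=\mathfrak h^g\oplus V_1^k\oplus V_0^k$, with $g\ge2$ and $k\ge1$. Then $H_1(\mathfrak h,N)$ contains a non-liftable class represented by a homogeneous invariant cycle.*

The cycle contains a product of all the odd variables occurring in an odd constraint. Getzler [Ge] found classes of a similar form for the spinning particle.

*Proof.* The algebra $\mathcal O$ is generated by $2g$ copies of $\mathfrak h$ and $2k$ copies each of $V_1$ and $V_0$. Write $\mu_+$ for $\mu_{Q_+}$. It has the form $\mu_+=\sum\xi_iy_i$, where the $y_i$ are independent even generators of weight $0$ or $2$. The $\xi_i$ are all the odd generators in the copies of $\mathfrak h$, together with the generators of weight 1 in the copies of $V_1$.

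Put $\sigma=\prod\xi_i$, which has weight $2k$. Exactness of the Koszul complex of the $y_i$ gives
$$\ker\mu_+=\sigma\mathcal O+\mu_+\mathcal O.$$
Choose a generator $\eta$ of weight $-1$ in a copy of $V_1$, and a generator $Y$ of weight $-2$. Put
$$u=\sigma\eta Y^k .$$
Then $u$ has weight $-1$ and $\mu_+u=0$. Moreover,
$$u\notin\mu_+\mathcal O+\mu_f\ker\mu_+.\tag{4.3}$$
Indeed, after setting all $y_i=0$, every term of $\mu_f\sigma$ contains two generators of weight $-1$ from the copies of $V_1$, whereas $u$ contains only one.

Let $c$ be the invariant component of the cycle $Q_+\otimes u$. We assume that $c$ is liftable, and derive a contradiction to (4.3).

**Step 1.** By (4.2), $\mu_+^*u\in(\mu)+\mathfrak h\mathcal O$. Since $Q_+$ generates the adjoint module, this space equals $\mu_+\mathcal O+\mathfrak h\mathcal O$. The weight zero vector of $V_j$ lies in the image of $e$ when $j\ge2$. For $j=1$ it is the image of a highest weight vector under $Q_-$. Hence
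$$\mu_+^*u=\mu_+u'+ez_1+Q_-z_0,\qquad ez_0=0,\tag{4.4}$$
where $z_0$ has weight 1 and $z_1$ has weight $-2$.

Let $\epsilon$ be an odd variable of weight 3, and put
$$\nu=Q_++\epsilon f,\qquad n=\tfrac12[\nu,\nu]=e+\epsilon Q_-,\qquad z=z_0+\epsilon z_1 .$$
Then $n$ commutes with multiplication by $\mu_\nu$, and (4.4) says that $\epsilon(\mu_+^*u-\mu_+u')=nz$. The coefficient of $\hbar^2$ in $\hat\mu_{Q_+}^2=\hbar\hat\mu_e$, computed by (4.1), gives $\mu_+\mu_+^*+\mu_+^*\mu_+=\frac14e$. Multiplying our equation by $\mu_\nu$, we see that
$$y=\tfrac14\epsilon u+\mu_\nu z$$
satisfies $ny=0$. It has weight 2, and $\mu_\nu y=0$.

**Step 2.** Regard $\nu$ as a point of $\Pi\mathfrak h$. Since $[\mathfrak h,Q_+]+\mathbb Ff=\mathfrak h$, an equivariant polynomial map on $\Pi\mathfrak h$ which vanishes at $\nu$ vanishes on a formal neighborhood of $Q_+$. It is therefore zero.

Evaluation at $\nu$ thus embeds the equivariant quadratic maps $\Pi\mathfrak h\to V_j$ into the weight 2 part of $\ker n\subset V_j[\epsilon]$. This embedding is onto. To see this, let $m_0+\epsilon m_1$ be such an element. It is determined by $m_0$, because $e$ is injective in weight $-1$. The condition $em_0=0$ leaves one dimension for $j=2,3$ and none otherwise. This agrees with $\Lambda^2\mathfrak h=V_2\oplus V_3$.

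Consequently $y=\varphi(\nu)$ for an equivariant quadratic map $\varphi:\Pi\mathfrak h\to\mathcal O$. Regard $\mu$ as a linear map $\Pi\mathfrak h\to\mathcal O$. The product $\mu\varphi$ is equivariant and vanishes at $\nu$, so $\mu\varphi=0$.

**Step 3.** Multiplication by $\mu$ on polynomial maps $\Pi\mathfrak h\to\mathcal O$ is exact in degrees at most 2. To prove this, filter by the degree in the coordinates dual to $Q_\pm$, and then by the odd generators of $\mathcal O$. It suffices that the three equations $\sum_{i=1}^g[X_i,Y_i]=0$ on $\mathfrak{sl}_2^{2g}$ form a regular sequence.

Where the $X_i$ span at least a plane, the equations have rank 3 in the $Y_i$. The rest of the zero set has dimension at most $4g$. Since $4g\le6g-3$, the zero set has codimension 3, as required.

Hence $\varphi=\mu\varphi'$ for a linear map $\varphi'$. Evaluating at $\nu$ gives $\epsilon u=\mu_\nu(u_0+\epsilon u_1)$ for some $u_0,u_1\in\mathcal O$. This means that $\mu_+u_0=0$ and $u=\mu_fu_0-\mu_+u_1$, contradicting (4.3). ∎

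### 4.3 The Case of $\mathfrak g$

**Proposition 4.2.** *Let $X=\mathfrak g^g$. Some homogeneous class in $H_1(\mathfrak g,X)$ is a $G$-norm and is not liftable.*

*Proof.* Let $p=(e',f',0,\dots,0)\in X$, where $e',f'$ generate the diagonal $\mathfrak{sl}_2$ in $\mathfrak s_2\oplus\mathfrak s_3$. They generate a semisimple subalgebra, so the $G_0$-orbit of $p$ is closed [Ri]. The stabilizer of $p$ is $H=OSp(1|2)$, with $\mathfrak h_0=\mathfrak s_1$. As an $\mathfrak h$-module, $\mathfrak g=\mathfrak h\oplus\mathfrak m$ with $\mathfrak m\cong V_1^3\oplus V_0^3$. So a linear $H$-stable slice through $p$ is the module $N$ of Proposition 4.1, with $k=3g-3$. Let $\hat N$ be its completion at $p$, and let $\mathfrak n$ be the ideal of $p$.

Use the complexes defined by right multiplication. They are linear over $\mathcal O(X)$ on the left, so they can be restricted to $\hat N$. Composing differential operators on $\hat N$ with restriction of functions gives a chain map
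$$\Lambda^\bullet\mathfrak h\otimes\mathcal W(\hat N)\longrightarrow\Lambda^\bullet\mathfrak g\otimes\big(\mathcal O(\hat N)\otimes_{\mathcal O(X)}\mathcal W(X)\big).\tag{4.5}$$
Along $\hat N$, the functions $\mu_k$ for $k\in\mathfrak m$ complete the fiber coordinates of $T^*\hat N$ to fiber coordinates of $T^*X$. So (4.5) is a quasi-isomorphism modulo $\hbar$, and hence modulo $\hbar^3$. Restriction therefore takes liftable classes for $(\mathfrak g,X)$ to liftable classes for $(\mathfrak h,\hat N)$.

Let $\mathcal Z$ be the $\mathcal O(X)$-module of Koszul 1-cycles. Formally near $p$, the space $X$ is the product of $\hat N$ with the orbit, and the complex is pulled back from $\hat N$. So $\mathcal Z\otimes\mathcal O(\hat N)$ is the module of cycles of the restricted complex. It contains the cycle $c$ of Proposition 4.1.

Let $N_r\subset\hat N$ be defined by $\mathfrak n^r$. The map $G\times^HN_r\to X$ is a closed embedding on reduced schemes and is injective on tangent spaces, so it is a closed embedding. Thus
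$$\mathcal Z\longrightarrow\operatorname{Ind}_H^G\big(\mathcal Z\otimes\mathcal O(N_r)\big)$$
is onto. Every $H$-invariant is an $H$-norm, by semisimplicity. So some $G$-norm $c'\in\mathcal Z$ restricts to $c$ modulo $\mathfrak n^r$.

For large $r$, the class of this restriction is $[c]$ plus terms of higher degree. Hence $c'$ is not liftable, and one of its homogeneous components gives the required class. ∎

## 5 The LMO Functor and the Main Theorem

We now show that knots give lifts of Koszul cycles, and then prove Theorem 2.1. In this section $X=\mathfrak g^g$, and $\hat{\mathcal W}$ and $\hat{\mathcal O}$ are the degree completions.

### 5.1 An Invariant with Values in the Weyl Algebra

We use the description of thickened surfaces by representing tangles from [CHM] and [Ka]. The resulting invariant is a form of the LMO functor; see [HM] for its relation with Weyl algebras and [Ma] for its tree part. Since no surgery is involved, the properties we need follow directly from those of the framed Kontsevich integral $Z$ [LM].

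Let $\gamma\subset D^2\times I$ be the zero-framed tangle with $g$ arcs attached to the top and $g$ arcs attached to the bottom, in which the $i$-th top arc clasps the $i$-th bottom arc. Its exterior is $\Sigma^\circ\times I$, with $\zeta=\partial D^2$. Its exterior in $S^2\times I$ is $\Sigma\times I$.

Let $T$ consist of $l$ framed arcs, disjoint from $\gamma$ and ending on the top. Parenthesize the top as (ends of $\gamma$)(ends of $T$). Evaluate $Z(\gamma\cup T)$ on $\mathfrak g$, with the factor $\hbar^d$ in degree $d$. By PBW, identify $U\mathfrak g$ with polynomials in $\mathbf x_i/\hbar$ on the $i$-th top arc of $\gamma$, and with polynomials in $\mathbf y_i/\hbar$ on the $i$-th bottom arc.

A connected diagram with first Betti number $b$ and with $s$ legs on $T$ then carries the factor $\hbar^{b+s-1}$. Since $Z$ is group-like,
$$Z(\gamma\cup T)\in e^{S/\hbar}\cdot U\mathfrak g^{\otimes l}[[\mathbf x,\mathbf y,\hbar]],\qquad e^{S/\hbar}=Z(\gamma),\qquad S=\pm\sum\langle\mathbf x_i,\mathbf y_i\rangle+\cdots.$$
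Let $\hat{\mathcal W}$ act by differential operators in $\mathbf x$. Modulo $\hbar$, the functions $\mathbf x$ and $\partial S/\partial\mathbf x$ are formal coordinates. So $e^{S/\hbar}\mathbb F[[\mathbf x,\mathbf y,\hbar]]$ is a free $\hat{\mathcal W}$-module generated by $e^{S/\hbar}$. Define $\Phi(T)\in\hat{\mathcal W}\,\hat\otimes\,U\mathfrak g^{\otimes l}$ by
$$Z(\gamma\cup T)=\Phi(T)\,e^{S/\hbar}.$$

For a knot $K$ we define $\Phi(K)\in\hat{\mathcal W}$ in the same way, using the following supertrace $\tau$ on $U\mathfrak g$: project to $S^2\mathfrak g$ by PBW, and apply the invariant form.

Modulo $\hbar$, only trees with a single leg on $T$ contribute to $\Phi(T)$. So $\Phi(T)$ is then a tensor product of exponentials of Lie series, one for each arc. Deleting the other arcs shows that each factor depends only on its own arc. The factor is unchanged by crossing changes, and it is multiplicative under joining arcs by a cap. We obtain a homomorphism $F\to G(\hat{\mathcal O})$, whose linear terms are linking numbers with $\gamma$. It identifies $\hat{\mathcal O}$, equivariantly, with the completion of $\mathcal O(\operatorname{Hom}(F,G))$ at the trivial representation.

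A labeled chord diagram $D$ defines a formal function $w(D)$: place the holonomies and the copairings along the circle, and apply $\tau$. Every singular knot has the form $C\circ T$, where $C$ caps off the ends of $T$ away from $\gamma$ and contains all the double points. With $n$ double points, $Z(C)$ is $\hbar^n$ times the corresponding chords, up to higher terms. Hence a singular knot $K$ with diagram $D$ satisfies
$$\Phi(K)=\hbar^n\big(w(D)+O(\hbar)\big).\tag{5.1}$$

Finally, insert into an edge of a closed connected diagram a null-homotopic solid circle with two legs. By STU, the result does not depend on the edge. This gives a natural map $\mathcal M(\Gamma)\to\mathcal A(\Gamma)$, which preserves $w$ by the choice of $\tau$.

### 5.2 Sliding across the Puncture

Split the ends of $T$ into two consecutive groups $A$ and $B$. Let $\beta$ be the framed braid in which $B$ travels once around all the other top ends, including those of $\gamma$, and receives two full twists. This braid is trivial in $S^2\times I$. So the singular knots
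$$K_0=C\circ T,\qquad K_1=C\circ\beta\circ T$$
are isotopic in $\Sigma\times I$. Call $U=(C,B,T)$ a **slide**, and put $\partial U=K_1-K_0$.

Labeling the strands of $B$ by $z$ gives an $F'$-labeled chord diagram $D$. The diagram of $K_j$ is $\phi_jD$. Every $F'$-labeled chord diagram arises from a slide.

Write a point of $\operatorname{Hom}(F',G)$ as $(x,z)$, with $x\in\operatorname{Hom}(F,G)$. Regard $\mu$ as a $\mathfrak g$-valued function. For a formal function $u(x,z)$, put
$$c(u)=\sum_\alpha\ell^\alpha\otimes\int_0^1(\partial_\alpha u)(x,e^{s\mu})\,ds\ \in\ \mathfrak g\otimes\hat{\mathcal O},$$
where $\partial_\alpha$ is the invariant vector field of $\ell_\alpha$ in the variable $z$.

**Lemma 5.1.** *Let $U$ be a slide with $n$ double points and diagram $D$. There is an element $\Phi_1(U)=\hbar^n\big(c(w(D))+O(\hbar)\big)$ of $\mathfrak g\otimes\hat{\mathcal W}$ whose boundary is $\Phi(\partial U)$. Moreover, the holonomy of $\zeta$ is $e^\mu$.*

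*Proof.* With the parenthesization $(\gamma A)B$, we have $Z(\beta)=e^{\mathsf t}$, where $\mathsf t$ is the sum of the chords from $B$ to all the strands, including those of $B$. The two ends of an arc together carry the adjoint action, which commutes with PBW. Hence
$$\mathsf t=\sum_\alpha\big(\hat\mu_{\ell^\alpha}+\hbar\,\ell^\alpha_{A\cup B}\big)\,(\ell_\alpha)_B ,$$
where a subscript indicates the strands on which an element acts.

Let $\mathsf a$ be the associator which passes to $\gamma(AB)$. Chords ending on $\gamma$ act by elements of $\hat{\mathcal W}$, and every non-constant term of $\mathsf a$ contains a chord from $A$ to $B$. So $\mathsf a\equiv1$ modulo $\hbar$. The total action $\hat\mu_{\ell^\alpha}+\hbar\ell^\alpha_{A\cup B}$ commutes with $\mathsf a$, and closing by $C$ kills its second summand. Therefore
$$\Phi(\partial U)=\sum_\alpha\hat\mu_{\ell^\alpha}\cdot\tau\Big(Z(C)\,\mathsf a\,(\ell_\alpha)_B\,\frac{e^{\mathsf t}-1}{\mathsf t}\,\mathsf a^{-1}\,\Phi(T)\Big).$$
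This formula defines $\Phi_1(U)$. Modulo $\hbar$, the operator $e^{s\mathsf t}$ inserts $e^{s\mu}$ on the strands of $B$. This gives the stated leading term. For $s=1$ and a single strand, it gives the holonomy of $\zeta$. ∎

The Koszul boundary of $c(u)$ is $u(x,e^\mu)-u(x,1)$. So $c(u)$ is a cycle for every $u\in I$.

**Lemma 5.2.** *There is a norm $u\in I$ such that $c(u)$ is not liftable.*

*Proof.* Let $c_0\in\mathfrak g\otimes\hat{\mathcal O}$ be a cycle, and put $u=\langle c_0,\log z\rangle$. This function vanishes for $z=1$ and for $z=e^\mu$. Completion commutes with finite intersections of ideals, so $u$ lies in the completion of $I$. The formula for the derivative of the logarithm shows that $c(u)-c_0$ has the form $[\mu,c_1]$. Every element of this form is a Koszul boundary, since the bracket is skew.

The map $c$ is continuous and equivariant. So it induces a surjection of $G$-modules from $I$ onto each homogeneous component of $H_1(\mathfrak g,X)$. Lift the norm of Proposition 4.2 along this surjection. ∎

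### 5.3 Proof of Theorem 2.1

Suppose that all the maps $\psi_n$ for $\Sigma\times I$ are injective. We show that $c(w(D))$ is liftable for every syzygy $D\in\mathcal A_n(F')$.

Choose a combination $U_0$ of slides with diagram $D$. Since $(\phi_1-\phi_0)D=0$, we have $\partial U_0\in\mathcal F_{n+1}(\Sigma^\circ\times I)$. Write its class as $\psi_{n+1}(D')$, with $D'\in\mathcal A_{n+1}(F)$.

The element $\partial U_0$ vanishes in $\Sigma\times I$. By our assumption, $D'$ vanishes in $\mathcal A_{n+1}(\pi)$. By Lemma 2.2, there is a combination $U_1$ of slides with $n+1$ double points such that $\partial(U_0-U_1)\in\mathcal F_{n+2}(\Sigma^\circ\times I)$. Repeating the argument, we find $U_2$ with $n+2$ double points such that
$$\partial(U_0-U_1-U_2)\in\mathcal F_{n+3}(\Sigma^\circ\times I).$$

By (5.1) and Lemma 5.1, the element $\hbar^{-n}\Phi_1(U_0-U_1-U_2)$ is a cycle modulo $\hbar^3$, and it reduces to $c(w(D))$ modulo $\hbar$. So $c(w(D))$ is liftable.

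By Theorem 3.5 and the map $\mathcal M\to\mathcal A$, every norm in $I$ is an $\mathbb F$-linear combination of such functions $w(D)$. Hence $c(u)$ is liftable for every norm $u\in I$. This contradicts Lemma 5.2. ∎
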